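\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\nk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmkintro}{Remark}

\title[An elementary proof of DMM for plane polynomial maps]{An elementary proof of the dynamical Manin-Mumford theorem of Dujardin, Favre and Ruggiero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dujardin, Favre and Ruggiero showed that, in characteristic $0$, an irreducible curve with infinitely many preperiodic points of a regular polynomial map of $\A^2$ is preperiodic, provided one of its points at infinity is not eventually superattracting. We give a short proof, based on one determinant computation and on Taylor's formula.
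\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The dynamical Manin-Mumford problem, raised by S.-W. Zhang~\cite{Zhang}, asks whether a subvariety in which the preperiodic points of a polarized endomorphism are Zariski dense must be preperiodic. Its model is Raynaud's theorem~\cite{Raynaud} on torsion points of Abelian varieties. There are exceptions~\cite{GTZ}, and the problem is understood only for a few classes of maps, such as product maps of $(\P^1)^n$~\cite{GNY,MSW}. Dujardin, Favre and Ruggiero~\cite{DFR} solved it for a large class of plane maps with no product structure. The purpose of this paper is to give an elementary proof of their theorem.

\medskip

Let $\nk$ be a field of characteristic $0$; points are taken in an algebraic closure $\nk^{\rm alg}$. A polynomial map $f(z,w)=(P(z,w),Q(z,w))$ of degree $d\ge2$ is \emph{regular} if the homogeneous parts of degree $d$ of $P$ and $Q$ have no common zero besides the origin. It then extends to an endomorphism of $\P^2$, which induces a rational map $f_\infty$ of degree $d$ on the line at infinity $L_\infty$. A point of $L_\infty$ is \emph{eventually superattracting} if its orbit lands on a cycle of $f_\infty$ with multiplier $0$. We write $\overline C$ for the closure in $\P^2$ of a curve $C\subset\A^2$.

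\begin{introthm}[Dujardin--Favre--Ruggiero]\label{thm:main}
Over a field $\nk$ of characteristic $0$, let $f$ be a regular polynomial map of $\A^2$ of degree $d\ge 2$, and let $C\subset\A^2$ be an irreducible curve on which $f$ has infinitely many preperiodic points. If some point of $\overline C\cap L_\infty$ is not eventually superattracting, then $C$ is preperiodic.
\end{introthm}

\begin{rmkintro}
The Bogomolov-type refinement obtained in~\cite{DFR} over number fields comes out of the same proof, over any finitely generated field. So does the control of the period and preperiod of $C$. See Theorem~\ref{thm:precise}.
\end{rmkintro}

Since $L_\infty$ is invariant, one gets the following consequence, also due to~\cite{DFR}.

\begin{introcor}
If $f_\infty$ has no superattracting cycle, every irreducible curve of $\P^2$ with infinitely many preperiodic points is preperiodic.
\end{introcor}

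The only earlier proof we know is the original one. Over a number field, it applies Zhang's inequality for adelic metrics to obtain harmonicity properties of Green functions on the complex and Berkovich analytifications of $C$. It then constructs an analytic super-stable manifold at a periodic point at infinity and shows that an iterate of $C$ contains it. This uses a rescaling argument when the multiplier is repelling at some place, and graph transforms in parabolic petals when it is a root of unity. Arbitrary fields are reached by a specialization argument involving bifurcation theory.

We keep from~\cite{DFR} the idea of following a branch of $C$ at infinity, but we work only with formal power series. Write $f^n=(P_n,Q_n)$ in suitable linear coordinates, and expand the slope of $f^n$ along the branch in a local parameter $t$:
\[
P_n/Q_n=a_{n,0}+a_{n,1}t+a_{n,2}t^2+\cdots .
\]
The main observation is that \emph{for each $j$, the coefficient $a_{n,j}$ takes only finitely many values as $n$ varies}. To see why, consider the functions $P_n/Q_n$ and $1/Q_n$ on $C$. They have degree $O(d^n)$, and their values at preperiodic points have bounded height. As $1/Q_n$ vanishes to order at least $d^n$ on the branch, a determinant estimate proved in Section~\ref{sec:heights} bounds the height of $a_{n,0}^{d^n}$ by $O(d^n)$. So the $a_{n,0}$ have bounded height, and Northcott's theorem applies. We then subtract $a_{n,0}$, divide by $t$, and repeat.

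In Section~\ref{sec:arcs} we show by Taylor's formula that a branch with this finiteness property, through a fixed point of non-zero multiplier, is invariant. The two steps are assembled in Section~\ref{sec:proof}. All non-zero multipliers and all fields are handled together. No Arakelov intersection theory, equidistribution, potential theory, local analytic dynamics or specialization is used.

Several ingredients have known sources. The heights of \S\ref{ss:weil} are an elementary instance of those of Moriwaki~\cite{Moriwaki,CM}, and the possibility of replacing specialization by his theory is mentioned in~\cite{DFR}. Proposition~\ref{prop:ineq} is a weak form of Zhang's inequality~\cite{Zhang} for the standard height. We prove it directly by interpolation determinants, a method going back to~\cite{BP,Laurent}. The first step in the proof of Proposition~\ref{prop:arc} adapts a computation of Shub and Sullivan~\cite{SS}, and the second is the usual argument for the uniqueness of a stable manifold. To our knowledge, the finiteness of the coefficients $a_{n,j}$ and its use in this problem are new.

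\begin{rmkintro}
Two recent papers are close to our subject. Gauthier and Taflin~\cite{GT} prove uniform statements for general pairs $(f,C)$. Gauthier and Y.~Zhang~\cite{GZ} settle the analogous conjecture of Dujardin and Favre~\cite{DF} for H\'enon maps. They too study a branch at infinity, using equidistribution, the arithmetic Hodge index theorem and specialization.
\end{rmkintro}

\section{Heights}\label{sec:heights}

In this section $\nk$ is an algebraic closure of $F=\Q(T_1,\dots,T_s)$, where $s\ge0$. The goal is Proposition~\ref{prop:ineq}.

\subsection{Weil heights}\label{ss:weil}
We need four properties of heights. For $s=0$ they are textbook facts about the absolute logarithmic Weil height~\cite{BG}. The general case is also known~\cite{Moriwaki,CM}, and we include the construction to keep the paper self-contained. The \emph{length} of a polynomial over $\Z$ is the sum of the absolute values of its coefficients.

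\begin{prop}\label{prop:height}
There are functions $h\colon\nk^n\to\R_+$, for $n\ge1$, with the following properties.
\begin{enumerate}
\item[(H1)] We have $h(a_i)\le h(a_1,\dots,a_n)$, and $h(\pm a^e)=e\,h(a)$ for $a\in\nk$ and $e\ge1$.
\item[(H2)] If $\Phi,\Psi\in\Z[X_1,\dots,X_n]$ have length at most $\Lambda$ and degree at most $d_i$ in $X_i$, and if $\Psi(a)\neq0$, then $h(\Phi(a)/\Psi(a))\le\sum_i d_i\,h(a_i)+\log\Lambda$.
\item[(H3)] If $f$ is a regular polynomial map of degree $d$, or a linear automorphism (with $d=1$), then $h\circ f-d\,h$ is bounded on $\nk^2$.
\item[(H4)] A finite extension of $F$ has only finitely many elements of height below any given bound.
\end{enumerate}
\end{prop}

\begin{proof}
For non-zero $b\in\Z[T]=\Z[T_1,\dots,T_s]$, let $m(b)$ be the mean of $\log|b|$ over the torus $(S^1)^s$. We use two classical facts: $m(b)\ge0$, and the coefficients of $b$ have modulus at most $2^{s\deg b}e^{m(b)}$ (see~\cite{Mahler} or \cite[\S1.6]{BG}). Consider the measure space formed by the following absolute values on $F$:
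\begin{itemize}
\item $|b|_\tau=|b(\tau)|$, for $\tau\in(S^1)^s$ with algebraically independent coordinates, with the Haar probability measure;
\item $|b|_\pi=e^{-\ord_\pi b}$, for each prime element $\pi$ of $\Z[T]$ up to sign, with mass $m(\pi)+\deg\pi$;
\item $|b|_\infty=e^{\deg b}$, with mass $1$.
\end{itemize}
Put $\eps_v=1$ for $v$ in the first family and $\eps_v=0$ for the others, which are ultrametric. The product formula $\int\log|b|_v\,dv=0$ is clear when $b$ is prime, so it holds on $F^*$.

Extend each $|\cdot|_v$ to $\nk$, and let $\|\cdot\|_v$ be the maximum norm. For a non-zero vector $a$ with entries in a finite extension $K$ of $F$, set
\[
H(a)=\int\frac1{[K:F]}\sum_{\sigma}\log\|\sigma a\|_v\;dv,
\]
where $\sigma$ runs over the $F$-embeddings of $K$ into $\nk$. The integrand does not depend on $K$. It is continuous in $\tau$, by continuity of the roots of the minimal polynomial of a primitive element of $K$. It is integrable, because the conjugates of $a_i^{\pm1}$, for $a_i\ne0$, are bounded in terms of the coefficients of their minimal polynomials. The product formula, applied to norms from $K$ to $F$, shows that $H$ is invariant under scaling. Define $h(a_1,\dots,a_n)=H(1,a_1,\dots,a_n)$.

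Property (H1) is immediate. For (H2), write $h(\Phi(a)/\Psi(a))=H(\Psi(a),\Phi(a))$ and integrate the bound
\[
\|(\Psi(\sigma a),\Phi(\sigma a))\|_v\le\Lambda^{\eps_v}\prod\nolimits_i\max(1,|\sigma a_i|_v)^{d_i}.
\]
For (H3), let $\tilde f=(\tilde f_0,\tilde f_1,\tilde f_2)$ be the homogenization of $f$. The Nullstellensatz gives identities $Z_j^e=\sum_iA_{ij}\tilde f_i$ with $A_{ij}$ homogeneous of degree $e-d$. If the vector $\mathbf c$ lists $1$ and the coefficients of the $\tilde f_i$ and $A_{ij}$, then for $Z\neq0$,
\[
\bigl|\log\|\sigma(\tilde f(Z))\|_v-d\log\|\sigma Z\|_v\bigr|\le\log\|\sigma\mathbf c\|_v+\eps_v M,
\]
with $M$ depending only on $d$ and $e$. We integrate again.

For (H4), if $b,b'\in\Z[T]$ are non-zero and coprime, then $h(b/b')$ is at least $\deg b+m(b)$ and at least $\deg b'+m(b')$. A bound on $h(b/b')$ thus bounds the degrees and coefficients of $b$ and $b'$, which proves (H4) for $F$. Conjugates over $F$ have the same height. So by (H2), the minimal polynomials of elements of bounded degree and height have coefficients of bounded height, and are finite in number.
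\end{proof}

\subsection{Canonical heights}
Let $f$ be a regular polynomial map of degree $d\ge2$, and write $f^n=(P_n,Q_n)$. By (H3) and Tate's telescoping sum (see~\cite{CS}), the limit $h_f=\lim d^{-n}h\circ f^n$ exists, $h_f\circ f=d\,h_f$, and $|h_f-h|\le c$ for some constant $c$. In particular $h_f$ vanishes at preperiodic points, and (H1) gives
\begin{equation}\label{eq:canonical}
h(P_n(\xi)),\ h(Q_n(\xi))\le d^n h_f(\xi)+c\qquad(\xi\in\nk^2,\ n\ge0).
\end{equation}
By (H3), $h_f$ does not depend on the choice of linear coordinates.

\subsection{A height inequality on curves}
The degree of a rational function on a curve is its number of poles, counted with multiplicity.

\begin{prop}\label{prop:ineq}
Let $X$ be a smooth irreducible projective curve over $\nk$, and let $u,y\in\nk(X)$. Assume that $y$ is not constant and that $u$ is finite and non-zero at every zero of $y$. If $h(u(\xi))\le B$ and $h(y(\xi))\le B$ for infinitely many $\xi\in X$, then
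\[
h\Bigl(\prod_{y(q)=0}u(q)^{\ord_q y}\Bigr)\le 2B\,(\deg u+\deg y).
\]
\end{prop}

\begin{proof}
We express the product through two coefficients of the equation relating $u$ and $y$, and then through two determinants.

\smallskip\noindent\emph{Step 1: two coefficients.}
Let $R=\sum c_{i,j}U^iY^j$ be an irreducible polynomial with $R(u,y)=0$, of degree $a\ge1$ in $U$ and $b\ge0$ in $Y$. If $\nu=[\nk(X):\nk(u,y)]$, then $\deg y=\nu a$ and $\deg u=\nu b$. The characteristic polynomial of $u$ in the extension $\nk(X)/\nk(y)$ is $(R(U,y)/R_a(y))^\nu$, where $R_a(Y)$ is the coefficient of $U^a$ in $R$. Since $u$ has no pole above $y=0$, this polynomial is regular at $y=0$, and its roots there are the values of $u$ on the fiber, with multiplicities. Therefore
\[
R(U,0)^\nu=c_{a,0}^{\,\nu}\prod_{y(q)=0}\bigl(U-u(q)\bigr)^{\ord_q y}.
\]
As $Y$ does not divide $R$, we get $c_{a,0}\ne0$. Setting $U=0$ shows that $c_{0,0}\neq0$ and that the product in the statement equals $\pm(c_{0,0}/c_{a,0})^\nu$. It remains to prove
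\begin{equation}\label{eq:corner}
h(c_{0,0}/c_{a,0})\le2B(a+b).
\end{equation}

\smallskip\noindent\emph{Step 2: two determinants.}
For $N\ge1$, let $V$ be the space of polynomials of degree $<a+N$ in $U$ and $<b+N$ in $Y$. The multiples of $R$ in $V$ form a subspace $W$ with basis $\mathcal B=(U^iY^jR)_{0\le i,j<N}$, of codimension $r=(a+b)N+ab$. By hypothesis, $R$ has infinitely many zeros whose two coordinates have height at most $B$. A polynomial vanishing at all of them is a multiple of $R$. We can therefore choose $r$ of them, $(u_1,y_1),\dots,(u_r,y_r)$, such that evaluation at these points is an isomorphism $V/W\to\nk^r$.

For $e\in\{0,a\}$, let $\mathcal M_e$ consist of the $r$ monomials of $V$ other than the $U^{e+i}Y^j$ with $0\le i,j<N$. Up to sign, the determinant of the family $(\mathcal B,\mathcal M_e)$ in the monomial basis of $V$ is that of the $N^2\times N^2$ matrix
\[
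\bigl(c_{e+i'-i,\;j'-j}\bigr)_{(i,j),\,(i',j')}.
\]
Its entries vanish for $j'<j$. They also vanish for $i'<i$ if $e=0$, and for $i'>i$ if $e=a$. So the matrix is triangular for a suitable order of the indices, and its determinant is $c_{e,0}^{N^2}\ne0$. Thus $\mathcal M_0$ and $\mathcal M_a$ are both bases of $V/W$, and the determinant of the first in the second is $\pm(c_{0,0}/c_{a,0})^{N^2}$. In other words,
\[
(c_{0,0}/c_{a,0})^{N^2}=\pm\Delta_0/\Delta_a,
\]
where $\Delta_e$ is the $r\times r$ determinant of the values of $\mathcal M_e$ at the chosen points.

Each $\Delta_e$ is a polynomial over $\Z$ in the coordinates of these points, of length at most $r!$, of degree $<a+N$ in each $u_l$ and $<b+N$ in each $y_l$. By (H1) and (H2),
\[
N^2\,h(c_{0,0}/c_{a,0})\le r\,(a+b+2N)\,B+\log r!\,.
\]
Dividing by $N^2$ and letting $N\to\infty$ gives~\eqref{eq:corner}.
\end{proof}

\section{Formal arcs at a fixed point}\label{sec:arcs}

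Here $\nk$ is any algebraically closed field of characteristic $0$. An \emph{arc} is a pair $\gamma\in(t\,\nk[[t]])^2$. Its order $\ord\gamma$ is the smaller of the orders of its coordinates, and limits are taken in the $t$-adic topology.

\begin{prop}\label{prop:arc}
Consider a formal map fixing the origin,
\begin{equation}\label{eq:form}
g(x,y)=\bigl(\varphi(x)+y\,g_1(x,y),\ y^Dg_2(x,y)\bigr),\qquad D\ge2,\quad g_2(0,0)\ne0,
\end{equation}
where $\lambda=\varphi'(0)\ne0$ and no iterate of $\varphi$ is the identity. Let $\gamma$ be an arc with non-zero second coordinate, whose orbit under $g$ is finite modulo $t^N$ for every $N$. Then $g(\gamma)=\gamma\circ\theta$ for some $\theta\in t\,\nk[[t]]$.
\end{prop}

\begin{proof}
Let $L$ be the linear part of $g$. Its eigenvalues are $\lambda$ and $0$, and $L(1,0)=(\lambda,0)$. If two arcs $\alpha,\beta$ agree modulo $t^\kappa$, Taylor's formula gives
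\begin{equation}\label{eq:taylor}
g^n(\alpha)-g^n(\beta)\equiv L^n(\alpha-\beta)\pmod{t^{\kappa+1}}\qquad(n\ge0).
\end{equation}

\smallskip\noindent\emph{Step 1: the arcs $\gamma_n=g^n(\gamma)$ tend to $0$.}
Since $\ord\gamma_n$ is non-decreasing, in this step we may replace $g$ by an iterate, and assume that $\lambda$ is either $1$ or not a root of unity. Then $I+L+\dots+L^{i-1}$ is invertible for all $i\ge1$.

By~\eqref{eq:taylor}, the sequence $\ord(\gamma_{n+1}-\gamma_n)$ is non-decreasing. Suppose that it has a constant finite value $\kappa$ for $n\ge n_0$. Summing~\eqref{eq:taylor}, we find for $n\ge n_0$ and $i\ge1$ that
\[
\gamma_{n+i}-\gamma_n\equiv(I+L+\dots+L^{i-1})(\gamma_{n+1}-\gamma_n)\not\equiv0\pmod{t^{\kappa+1}}.
\]
The orbit is then infinite modulo $t^{\kappa+1}$, contrary to our assumption. Hence $\gamma_{n+1}-\gamma_n\to0$, and $\gamma_n$ converges to an arc $(x_*,y_*)$ fixed by $g$. Since $D\ge2$ we have $y_*=0$, and so $\varphi(x_*)=x_*$. The non-zero series $\varphi(x)-x$ has no root in $t\,\nk[[t]]$ except $0$, so $x_*=0$.

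\smallskip\noindent\emph{Step 2: reparameterization.}
Let $e$ be the order of the second coordinate of $\gamma$; that of $g(\gamma)$ has order $eD$. Write these two series as $\rho^e$ and $\rho_1^e$, with $\ord\rho=1$ and $\ord\rho_1=D$. Put $\theta=\rho^{-1}\circ\rho_1$, where $\rho^{-1}$ is the inverse for composition. The arcs $\alpha=g(\gamma)$ and $\beta=\gamma\circ\theta$ have the same second coordinate. If they are distinct, then $\alpha-\beta\equiv(ct^\kappa,0)$ modulo $t^{\kappa+1}$ for some $\kappa\ge1$ and $c\ne0$, and~\eqref{eq:taylor} gives
\[
\gamma_{n+1}-\gamma_n\circ\theta=g^n(\alpha)-g^n(\beta)\equiv(\lambda^nct^\kappa,0)\pmod{t^{\kappa+1}}
\]
for all $n$. This is impossible, because the left-hand side tends to $0$ by Step~1.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove a stronger statement.

\begin{thm}\label{thm:precise}
Let $\nk$ be an algebraic closure of $F=\Q(T_1,\dots,T_s)$, and let $f$ be a regular polynomial map of $\A^2_\nk$ of degree $d\ge2$. Let $C\subset\A^2_\nk$ be an irreducible curve with a sequence of distinct points $\xi_i$ such that $h_f(\xi_i)\to0$. Then every $p\in\overline C\cap L_\infty$ is preperiodic. If such a point $p$ is not eventually superattracting, and $f^{k+\ell}(p)=f^k(p)$ with $k\ge0$ and $\ell\ge1$, then $f^{k+\ell}(C)=f^k(C)$.
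\end{thm}

Let us first deduce Theorem~\ref{thm:main}. The components of $C$ over $\nk^{\rm alg}$ are Galois conjugate, so each satisfies the hypotheses, and we may assume that $\nk$ is algebraically closed. Let $\nk_0\subset\nk$ be the algebraic closure of the field generated by the coefficients of $f$ and of an equation of $C$. It is a field of the above type, and the points of $\overline C\cap L_\infty$ are defined over it. For $n>m$, the map $f^n-f^m$ is regular, so it has finitely many zeros. Hence all preperiodic points of $f$ in $\A^2$ are defined over $\nk_0$. They have canonical height $0$, and Theorem~\ref{thm:precise} applies over $\nk_0$.

\subsection{Coordinates at infinity}
The forward orbits of the points of $\overline C\cap L_\infty$ are all defined over one finite extension of $F$, so they do not cover $L_\infty(\nk)$. After a linear change of coordinates, we may assume that they avoid the line $\{w=0\}$. They then lie in the chart $(x,y)=(z/w,1/w)$, in which $L_\infty=\{y=0\}$ and
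\begin{equation}\label{eq:chart}
f(x,y)=\Bigl(\frac{\tilde P(x,y)}{\tilde Q(x,y)},\ \frac{y^d}{\tilde Q(x,y)}\Bigr).
\end{equation}
Here $\tilde P=y^dP(x/y,1/y)$ and $\tilde Q=y^dQ(x/y,1/y)$ are polynomials, and $\tilde Q$ does not vanish on these orbits.

Let $\pi\colon X\to\overline C$ be the normalization and $X_\infty=\pi^{-1}(L_\infty)$. The coordinates of $f^n\circ\pi$ in our chart are the rational functions
\[
x_n=P_n/Q_n,\qquad y_n=1/Q_n
\]
on $X$. Both are regular at the points of $X_\infty$. Since $P_n$ and $Q_n$ are regular outside $X_\infty$, the zeros of $y_n$ are exactly the points of $X_\infty$, and the polar divisor of $x_n=P_ny_n$ is at most that of $y_n$. With~\eqref{eq:chart}, this gives
\begin{equation}\label{eq:degrees}
\ord_qy_n=d^n\ord_qy_0\ge d^n\quad(q\in X_\infty),\qquad\deg x_n\le\deg y_n=d^n\deg y_0.
\end{equation}

Lift the points $\xi_i$ to $X$, and for $u\in\nk(X)$ put
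\[
\mu(u)=\limsup_{i\to\infty}h(u(\xi_i)).
\]
On constants, $\mu=h$. By (H2), the value of $\mu$ on a sum, difference, product or quotient of two functions $u,v$ is at most $\mu(u)+\mu(v)+\log2$. By~\eqref{eq:canonical}, we have $\mu(P_n),\mu(Q_n)\le c$ for all $n$. Since $P_0=z$ and $Q_0=w$ generate $\nk(X)$, it follows that $\mu$ is finite on $\nk(X)$. Moreover,
\begin{equation}\label{eq:mu}
\mu(x_n)=O(1),\qquad\mu(y_n)=O(1).
\end{equation}
Here and below, implied constants are independent of $n$.

\subsection{Finiteness of Taylor coefficients}
Fix $q\in X_\infty$ with $\pi(q)=p$. Choose $t\in\nk(X)$ with a simple zero at $q$ and equal to $1$ at the other points of $X_\infty$. Expansion at $q$ embeds $\nk(X)$ in $\nk((t))$, and we write
\[
x_n=\sum_{j\ge0}a_{n,j}\,t^j.
\]

\begin{prop}\label{prop:finite}
For every $j\ge0$, the set $\{a_{n,j}:n\ge0\}$ is finite.
\end{prop}

\begin{proof}
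All the $a_{n,j}$ lie in any finite extension of $F$ over which $f$, $X$, $\pi$, $q$ and $t$ are defined. By (H4), it suffices to bound their heights for each fixed $j$. Define rational functions on $X$ by
\[
u_{n,0}=x_n,\qquad u_{n,j+1}=(u_{n,j}-a_{n,j})/t.
\]
They are regular at every point of $X_\infty$, and $u_{n,j}(q)=a_{n,j}$. We show by induction on $j$ that
\begin{equation}\label{eq:induction}
\deg u_{n,j}=O(d^n),\qquad\mu(u_{n,j})=O(1),\qquad h(a_{n,j})=O(1),
\end{equation}
with constants depending on $j$. For $j=0$, the first two bounds come from~\eqref{eq:degrees} and~\eqref{eq:mu}. For $j\geq1$, they follow from the three bounds for $j-1$. So we need only deduce the third bound from the first two.

Put $v_n=t+(1-t)\,u_{n,j}$. Then $\deg v_n=O(d^n)$, and there is a constant $B$ with $\mu(v_n),\mu(y_n)<B$ for all $n$. The function $v_n$ takes the value $a_{n,j}$ at $q$, and the value $1$ at the other zeros of $y_n$. If $a_{n,j}=0$, its height is $0$. Otherwise, Proposition~\ref{prop:ineq} applies to $v_n$, $y_n$ and the points $\xi_i$ with $i$ large. Together with~\eqref{eq:degrees}, it yields
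\[
d^n\,h(a_{n,j})\le h\bigl(a_{n,j}^{\ord_qy_n}\bigr)\le2B\,(\deg v_n+\deg y_n)=O(d^n).
\]
This is the third bound in~\eqref{eq:induction}.
\end{proof}

\subsection{Conclusion}
The point $f^n(p)$ has coordinates $(a_{n,0},0)$, so $p$ is preperiodic by Proposition~\ref{prop:finite}.

Suppose now that $p$ is not eventually superattracting and that $f^{k+\ell}(p)=f^k(p)$. Let $g$ be the Taylor expansion of $f^\ell$ at its fixed point $f^k(p)$, in the coordinates $(x-a_{k,0},y)$. By~\eqref{eq:chart}, it has the form~\eqref{eq:form}, where $D=d^\ell$ and $\varphi$ is the expansion of $f_\infty^\ell$. We have $\varphi'(0)\ne0$ by assumption, and no iterate of $\varphi$ is the identity because $\deg f_\infty\ge2$. The arc $\gamma=(x_k-a_{k,0},\,y_k)$ satisfies
\[
g^n(\gamma)=(x_{k+n\ell}-a_{k,0},\ y_{k+n\ell}).
\]
Modulo $t^N$, the first coordinate takes finitely many values by Proposition~\ref{prop:finite}, and the second vanishes for large $n$ by~\eqref{eq:degrees}. Proposition~\ref{prop:arc} therefore gives $g(\gamma)=\gamma\circ\theta$ for some $\theta\in t\,\nk[[t]]$.

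Let $S$ be a polynomial defining $f^k(\overline C)$ in these coordinates. Then $S(\gamma)=0$, hence $S(g(\gamma))=S(\gamma)\circ\theta=0$. Since $\nk(X)$ embeds in $\nk((t))$, this means that $S$ vanishes on $f^{k+\ell}(\overline C)$. As $f$ is finite, $f^k(\overline C)$ and $f^{k+\ell}(\overline C)$ are irreducible curves, so they are equal. Removing the points at infinity gives $f^{k+\ell}(C)=f^k(C)$, which proves Theorems~\ref{thm:precise} and~\ref{thm:main}.\qed

\begin{rmk}
Proposition~\ref{prop:finite} holds for every branch at infinity. At a fixed point with $\lambda=0$, however, the orbit of every arc tends to $0$, so finiteness modulo $t^N$ imposes no condition. The argument thus does not decide the case left open in~\cite{DFR}, where all points of $\overline C\cap L_\infty$ are eventually superattracting. The local dynamics arising in that case is studied in~\cite{DFR2}.
\end{rmk}

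\end{document}
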